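\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\rI{\mathrm I}
\def\rp{\mathrm p}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Antichains of connected spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith and Tomon proved that the connected spanning subgraphs of a large complete
graph form a Sperner poset, and asked whether this holds for every connected graph.
We show that the answer is no, and that it is yes up to an absolute constant.
There is a planar counterexample with $26$ edges, and the Sperner property also
fails asymptotically. On the other hand, in every connected graph the largest
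antichain of connected spanning subgraphs is less than five times the largest level.
The upper bound extends to independent sets of sparse matroids.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
Sperner's theorem says that no antichain in the Boolean lattice is larger than
the middle level. Now keep only the sets which satisfy a constraint, such as
the edge sets which connect a given graph. Each level is still an antichain.
Can one do better by mixing the levels, and if so, by how much?

For connected subgraphs the level sizes are log-concave, but this alone says
little about antichains. We show that a quantitative form of log-concavity
determines the size of the largest antichain up to a constant factor,
and that this factor cannot be removed.

\subsection{Connected subgraphs}
Let $\cP$ be a nonempty finite family of finite sets, ordered by inclusion.
Its \emph{levels} are the subfamilies $\cP_k:=\{S\in\cP : |S|=k\}$, and
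$\width(\cP)$ is the maximal size of an antichain. Define the \emph{Sperner ratio}
\[
\rho(\cP) \ := \ \frac{\width(\cP)}{\max_k |\cP_k|} \ \ge \ 1.
\]
The family $\cP$ is \emph{Sperner} if $\rho(\cP)=1$.

For a connected graph $G=(V,E)$, let $\cC(G)$ be the family of all $H\subseteq E$
such that $(V,H)$ is connected. Answering a question of Katona, Smith and
Tomon~\cite{ST} proved that $\cC(K_n)$ is Sperner for all large~$n$. They raised
the problem whether $\cC(G)$ is Sperner for every connected graph~$G$
(see~\S\ref{ss:hist-ST}). Our first result settles this problem.

\begin{thm}[Failure of the Sperner property]\label{t:counter}
There is a simple planar graph $G$ with $21$ vertices and $26$ edges, such that
the largest level of $\cC(G)$ has size $21300$, while $\cC(G)$ contains an
antichain of size $21350$.
\end{thm}

The relative gain does not have to vanish as the graph grows.

\begin{thm}[Asymptotic failure]\label{t:asymp}
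There exist $\varepsilon>0$ and simple connected planar graphs $G_m$ with $28m$
edges, such that $\rho\bigl(\cC(G_m)\bigr)\ge 1+\varepsilon$ for all large~$m$.
\end{thm}

Our main result shows that a constant factor is all that can be gained.

\begin{thm}[Approximate Sperner property, main theorem]\label{t:main}
For every connected graph $G$, possibly with multiple edges, we have
\[
\rho\bigl(\cC(G)\bigr) \ < \ 5.
\]
Moreover, $\cC(G)$ has a partition into fewer than $5\max_k|\cC(G)_k|$ saturated chains.
\end{thm}

As usual, a bound on antichains gives an inequality of Littlewood--Offord type.

\begin{cor}[Weighted subgraphs]\label{c:LO}
Let $G=(V,E)$ be a connected graph, let $w:E\to[1,\infty)$, and let $x\in\mathbb R$.
Then fewer than $5\max_k|\cC(G)_k|$ sets $H\in\cC(G)$ satisfy
$x\le \sum_{e\in H}w(e)<x+1$.
\end{cor}

Indeed, these sets form an antichain.

\subsection{Forests}
Let $\cF(G)$ be the family of edge sets of forests in~$G$.

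\begin{thm}[Sperner ratio for forests]\label{t:forests}
We have $\rho\bigl(\cF(G)\bigr)<5$ for all planar graphs~$G$, and
$\rho\bigl(\cF(G)\bigr)=O\bigl(t^{1/2}(\log t)^{1/4}\bigr)$ for all graphs $G$
with no $K_t$ minor, $t\ge 3$. On the other hand, there exist $\varepsilon>0$ and
arbitrarily large simple planar graphs $G$ with $\rho\bigl(\cF(G)\bigr)\ge 1+\varepsilon$.
\end{thm}

\subsection{Matroids}\label{ss:intro-matroids}
Let $M=(E,\cI)$ be a matroid of rank~$r$, and let $\rI(k):=|\cI_k|$.
A \emph{continuation} of $S\in\cI$ is an element $x\notin S$ with $S+x\in\cI$.
Two distinct continuations $x,y$ are \emph{parallel} if $S+x+y\notin\cI$.
The continuations split into \emph{parallel classes}, which are the points of the
contraction $M/S$. As in~\cite{CP}, let $\rp(k)$ be the maximal number of
parallel classes of a set $S\in\cI_k$. For $\gamma\ge1$, we say that $M$ is
\emph{$\gamma$-sparse} if
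\begin{equation}\label{eq:sparse}\tag{Sparse}
\rp(r-j-1) \ \le \ \gamma j \qquad \text{for all } \ 1\le j<r.
\end{equation}

\begin{thm}[Sperner ratio for sparse matroids]\label{t:sparse}
Let $M=(E,\cI)$ be a $\gamma$-sparse matroid. Then $\cI$ has a partition into at most
\[
\bigl(2.14\sqrt\gamma+1.16\bigr)\,\max_k \rI(k)
\]
saturated chains. In particular, $\rho(\cI)\le 2.14\sqrt\gamma+1.16$.
\end{thm}

Without sparsity, our bound depends on the rank.

\begin{thm}[Sperner ratio for all matroids]\label{t:all}
For every matroid $M=(E,\cI)$ of rank $r\ge1$, we have $\rho(\cI)<4\,r^{1/4}$.
\end{thm}

\subsection{Proof ideas}
Say that an independent set has \emph{depth} $j$ if it has $r-j$ elements.
The independent sets split into Boolean intervals whose top elements are bases.
A set of depth $j$ lies in an interval of dimension at least~$j$, and such an
interval splits into chains of average length $\Omega(\sqrt j)$.

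It remains to show that when the largest level has depth~$j$, the independent
sets are concentrated on $O(\sqrt j)$ levels. Mason's inequalities do not give
this, since they are sensitive to the size of a set rather than to its depth.
We use a refinement due to Chan and Pak, which involves the numbers $\rp(k)$.
For connected subgraphs these numbers grow at most linearly with the depth,
and this gives the required concentration.

For the counterexamples, we find an edge which is \emph{less} likely to appear
in larger connected subgraphs. We then take the subgraphs which contain this edge
from one level, and those which avoid it from a higher level.

\subsection{Paper structure}
Sections~\ref{s:def} and~\ref{s:prelim} contain notation and preliminary results.
The upper bounds are proved in Section~\ref{s:upper}, and the lower bounds in
Section~\ref{s:lower}. Earlier work is discussed in Section~\ref{s:hist}, and
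open problems in Section~\ref{s:final}.

\section{Definitions and notations}\label{s:def}

\subsection{Sets and chains}
We write $S+x:=S\cup\{x\}$ and $S-x:=S\setminus\{x\}$. For $A\subseteq B$, the
\emph{Boolean interval} $[A,B]:=\{S: A\subseteq S\subseteq B\}$ has
\emph{dimension} $|B\setminus A|$. A chain is \emph{saturated} if its consecutive
members differ by one element. An antichain meets each chain at most once, so the
number of chains in any chain partition of $\cP$ is at least $\width(\cP)$.

\subsection{Graphs}
We identify spanning subgraphs of a connected graph $G=(V,E)$ with their edge sets.
The \emph{excess} of $H\in\cC(G)$ is $|H|-|V|+1$. The sets $E\setminus H$, for
$H\in\cC(G)$, are the independent sets of the \emph{cographic matroid} $M^*(G)$,
and the depth of $E\setminus H$ is the excess of~$H$. Taking complements preserves
levels, antichains and saturated chains. The \emph{graphic matroid} $M(G)$ has
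independent sets $\cF(G)$.

\section{Combinatorial preliminaries}\label{s:prelim}

\subsection{Refined log-concavity}
We need the following result of Chan and Pak.

\begin{thm}[{\cite[Thm~1.4]{CP}}]\label{t:CP}
For every matroid of rank $r$ and every $1\le k<r$, we have
\[
\rI(k)^2 \ \ge \ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{\rp(k-1)-1}\Bigr)\,\rI(k-1)\,\rI(k+1).
\]
\end{thm}

Here $\rp(k-1)\ge2$, since the contractions in question have rank at least two.
From now on, let
\[
q_j \ := \ \rI(r-j), \qquad 0\le j\le r,
\]
be the number of independent sets of depth~$j$. All $q_j$ are positive.
Apply Theorem~\ref{t:CP} with $k=r-j$, and use $1-x\le e^{-x}$ and $k+1\le r$.
This gives
\begin{equation}\label{eq:curv}
q_{j-1}\,q_{j+1} \ \le \ \exp\Bigl(-\frac1r-\frac1{\rp(r-j-1)}\Bigr)\,q_j^2
\qquad\text{for all } \ 1\le j<r.
\end{equation}

\subsection{Chain partitions}
The next lemma is standard, see~\S\ref{ss:hist-tools}.

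\begin{lemma}\label{l:intervals}
The independent sets of a matroid $M$ can be partitioned into Boolean intervals
$[A,B]$, where each $B$ is a basis of~$M$.
\end{lemma}

\begin{proof}
Use induction on the size of the ground set. If $M$ has only one basis~$B$, take
$[\varnothing,B]$. Otherwise, some element $e$ belongs to one basis and not to another.
The independent sets avoiding $e$ are those of $M\setminus e$, and the independent
sets containing $e$ are the sets $S+e$ with $S$ independent in $M/e$. Partition both
families by induction. By the choice of~$e$, all top elements are bases of~$M$.
\end{proof}

\begin{lemma}\label{l:chains}
The independent sets of a matroid of rank $r$ can be partitioned into at most
\[
\Sigma \ := \ \sum_{j=0}^r \frac{q_j}{\sqrt{2j+1}}
\]
saturated chains.
\end{lemma}

\begin{proof}
By the symmetric chain decomposition~\cite{BTK}, a Boolean interval of dimension $a$
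has a partition into $\binom{a}{\lfloor a/2\rfloor}$ saturated chains. We claim that
\begin{equation}\label{eq:binom}
\binom{a}{\lfloor a/2\rfloor} \ \le \ \frac{2^a}{\sqrt{a+1}} \ \le \
\sum_{j=0}^a\binom aj\frac1{\sqrt{2j+1}}\,.
\end{equation}
For the first inequality, let $t:=\lceil a/2\rceil$. Then
\[
\left(2^{-a}\binom{a}{\lfloor a/2\rfloor}\right)^{2} \ = \
\prod_{i=1}^t\Bigl(\frac{2i-1}{2i}\Bigr)^2 \ \le \ \prod_{i=1}^t\frac{2i-1}{2i+1}
\ = \ \frac1{2t+1} \ \le \ \frac1{a+1}\,.
\]
The second is Jensen's inequality for the convex function $(2x+1)^{-1/2}$ and the
binomial distribution with mean~$a/2$.

An interval of dimension $a$ in Lemma~\ref{l:intervals} contains exactly $\binom aj$
sets of depth~$j$. Summing~\eqref{eq:binom} over all intervals gives the result.
\end{proof}

\subsection{Sparsity}

\begin{lemma}\label{l:cographic}
For every connected graph $G$, the matroid $M^*(G)$ is $3$-sparse.
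\end{lemma}

\begin{proof}
Let $j\ge1$, and let $S$ be an independent set of size $r-j-1$. Then
$H:=E\setminus S$ is connected and has excess $j+1\ge2$. The continuations of $S$ are
the edges which lie on cycles of~$H$. Two of them are parallel if and only if
removing both disconnects~$H$.

Repeatedly delete vertices of degree one from~$H$. This preserves the excess and
all cycles. The remaining graph is connected, has minimal degree at least two, and
is not a cycle. It is therefore a subdivision of a multigraph $K$ of minimal degree
at least three, possibly with loops. If $K$ has $v$ vertices and $e$ edges, then
$e-v=j$ and $2e\ge3v$. Hence $e\le3j$.

Every continuation lies on the subdivision of an edge of~$K$. Two distinct
continuations on the same subdivided edge are parallel, since removing them cuts off
the vertices between them. Thus $S$ has at most $3j$ parallel classes.
\end{proof}

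\begin{lemma}\label{l:graphic}
If $G$ is planar, then $M(G)$ is $3$-sparse. If $G$ has no $K_t$ minor, $t\ge3$,
then $M(G)$ is $\gamma$-sparse with $\gamma=O(t\sqrt{\log t})$.
\end{lemma}

\begin{proof}
Gluing the components of $G$ at one vertex changes neither $M(G)$ nor the hypotheses,
so we can assume that $G$ is connected. A forest $S$ with $r-j-1$ edges has $j+2$
components. Its parallel classes are the edges of the simple graph underlying $G/S$,
which is a minor of $G$ on $j+2\ge3$ vertices.

In the planar case, this minor has at most $3(j+2)-6=3j$ edges. In the second case,
we use the theorem of Kostochka and Thomason~\cite{Kos,Tho}: a simple graph on $v$
vertices with no $K_t$ minor has $O(v\,t\sqrt{\log t})$ edges. Here $v=j+2\le3j$.
\end{proof}

\section{Proof of the upper bounds}\label{s:upper}

\subsection{Tail estimates}
Fix an index $m$ for which $q_m$ is maximal, and let $\theta_j:=q_j/q_m\in(0,1]$.

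\begin{lemma}\label{l:tails}
Suppose that $q_{i-1}q_{i+1}\le e^{-c_i}q_i^2$ for all $1\le i<r$. Then
\[
-\log\theta_j \ \ge \ \sum_{i=m+1}^{j-1}(j-i)\,c_i \quad\text{for } j>m,
\qquad
-\log\theta_j \ \ge \ \sum_{i=j+1}^{m-1}(i-j)\,c_i \quad\text{for } j<m.
\]
\end{lemma}

\begin{proof}
Let $j>m$, and write $d_i:=\log(q_i/q_{i+1})$. We have $d_m\ge0$ and
$d_i\ge d_{i-1}+c_i$, so $d_i\ge c_{m+1}+\ldots+c_i$ for $m\le i<j$. Summing over these
$i$ gives the first inequality. The second follows by reversing the sequence.
\end{proof}

We also use the decreasing sequence $\delta_j:=\sqrt{j+1}-\sqrt j$.
Since $\sqrt{j+1}+\sqrt j\le\sqrt{2(2j+1)}$, we have
\begin{equation}\label{eq:delta}
\frac1{\sqrt{2j+1}} \ \le \ \sqrt2\,\delta_j\,.
\end{equation}

\subsection{Proof of Theorem~\ref{t:sparse}}
By Lemma~\ref{l:chains}, it suffices to show that
\begin{equation}\label{eq:goal}
\frac{\Sigma}{q_m} \ = \ \sum_{j=0}^r\frac{\theta_j}{\sqrt{2j+1}} \ \le \ 2.14\sqrt\gamma+1.16.
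\end{equation}
By \eqref{eq:curv} and~\eqref{eq:sparse}, Lemma~\ref{l:tails} applies with
$c_i=1/(\gamma i)$.

\smallskip
\underline{First}, let $j\ge m+2$. The function $(j-x)/x$ is decreasing.
Substituting $x=u^2$, and using $\sqrt j+u\ge2u$, we get
\[
\sum_{i=m+1}^{j-1}\frac{j-i}{i} \ \ge \ \int_{m+1}^j\frac{j-x}{x}\,dx
\ = \ \int_{\sqrt{m+1}}^{\sqrt j}\frac{2(j-u^2)}{u}\,du
\ \ge \ 2\bigl(\sqrt j-\sqrt{m+1}\bigr)^2.
\]
Thus $\theta_j\le g(\sqrt j)$, where $g(u):=\exp\bigl(-2(u-\sqrt{m+1})^2/\gamma\bigr)$.
The function $g$ is decreasing on $[\sqrt{j-1},\sqrt j]$, and this interval has length
$\delta_{j-1}\ge\delta_j$. By~\eqref{eq:delta}, we obtain
\begin{equation}\label{eq:right}
\sum_{j\ge m+2}\frac{\theta_j}{\sqrt{2j+1}} \ \le \
\sqrt2\int_0^\infty e^{-2u^2/\gamma}\,du \ = \ \frac{\sqrt{\pi\gamma}}2 \ < \ 0.8863\sqrt\gamma.
\end{equation}

\smallskip
\underline{Second}, let $j\le m-2$. The function $(x-j)/x$ is nondecreasing for $x>0$.
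Using $u+\sqrt j\ge u$, we get
\[
\sum_{i=j+1}^{m-1}\frac{i-j}{i} \ \ge \ \int_j^{m-1}\frac{x-j}{x}\,dx
\ = \ \int_{\sqrt j}^{\sqrt{m-1}}\frac{2(u^2-j)}{u}\,du
\ \ge \ \bigl(\sqrt{m-1}-\sqrt j\bigr)^2.
\]
Thus $\theta_j\le h(\sqrt j)$, where $h(u):=\exp\bigl(-(\sqrt{m-1}-u)^2/\gamma\bigr)$.
The function $h$ is increasing on $[\sqrt j,\sqrt{j+1}]$, and this interval has
length~$\delta_j$. Therefore,
\begin{equation}\label{eq:left}
\sum_{j\le m-2}\frac{\theta_j}{\sqrt{2j+1}} \ \le \
\sqrt2\int_0^\infty e^{-u^2/\gamma}\,du \ = \ \sqrt{\frac{\pi\gamma}2} \ < \ 1.2534\sqrt\gamma.
\end{equation}

\smallskip
\underline{Third}, consider the remaining terms. If $m\ge3$, the terms with
$|j-m|\le1$ contribute at most $\frac1{\sqrt5}+\frac1{\sqrt7}+\frac13<1.16$.
Together with \eqref{eq:right} and~\eqref{eq:left}, this gives~\eqref{eq:goal}.
If $m\le2$, then all terms with $j\le m+1$ contribute at most
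\[
1+\tfrac1{\sqrt3}+\tfrac1{\sqrt5}+\tfrac1{\sqrt7} \ < \ 2.41 \ \le \ 1.25\sqrt\gamma+1.16,
\]
since $\gamma\ge1$. Together with~\eqref{eq:right}, this again gives~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{t:main} and of the upper bounds in Theorem~\ref{t:forests}}
Note that $2.14\sqrt3+1.16<4.87$. Theorem~\ref{t:main} now follows from
Theorem~\ref{t:sparse} and Lemma~\ref{l:cographic}, by taking complements.
For forests, use Lemma~\ref{l:graphic} instead. \qed

\subsection{Proof of Theorem~\ref{t:all}}
By~\eqref{eq:curv}, Lemma~\ref{l:tails} applies with $c_i=1/r$. For $d:=|j-m|\ge1$,
it gives $\theta_j\le e^{-d(d-1)/(2r)}\le e^{-(d-1)^2/(2r)}$. Hence
\[
\Theta \ := \ \sum_{j=0}^r\theta_j \ \le \ 3+2\int_0^\infty e^{-u^2/(2r)}\,du \ = \ 3+\sqrt{2\pi r}.
\]
The sequence $\delta_j$ is decreasing. Thus, among all sequences in $[0,1]$ with
sum~$\Theta$, the sum $\sum_j\theta_j\delta_j$ is maximal when the smallest indices are
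filled first. This maximum is the value at $\Theta$ of the piecewise linear function
which agrees with $\sqrt x$ at the integers. By concavity, it is at most $\sqrt\Theta$.
From Lemma~\ref{l:chains} and~\eqref{eq:delta}, we conclude:
\[
\rho(\cI) \ \le \ \frac{\Sigma}{q_m} \ \le \ \sqrt{2\Theta} \ \le \
\sqrt{6+2\sqrt{2\pi r}} \ < \ 4\,r^{1/4}.
\]
This completes the proof. \qed

\section{Proof of the lower bounds}\label{s:lower}

\subsection{Necklaces}
Take distinct vertices $v_0,\ldots,v_n$, where $n\ge2$. For each $1\le i\le n$, join
$v_{i-1}$ to $v_i$ by two paths with new internal vertices, of lengths $d_i$ and~$d_i'$.
These paths form a cycle $C_i$ of length $\ell_i:=d_i+d_i'\ge3$. Finally, add the
edge $f=v_0v_n$. We call the resulting simple planar graph a \emph{necklace}.

Let $a(z)=\sum_j a_jz^j$ and $b(z)=\sum_j b_jz^j$, where $a_j$ and $b_j$ count the
connected spanning subgraphs of excess $j$ which contain $f$ and avoid~$f$, respectively.

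\begin{lemma}\label{l:necklace}
We have
\[
b(z) \ = \ \prod_{i=1}^n(\ell_i+z), \qquad
a(z) \ = \ z\,b(z)+\sum_{i=1}^n d_i\,d_i'\prod_{k\ne i}(\ell_k+z).
\]
\end{lemma}

\begin{proof}
Consider a spanning subgraph which avoids $f$ and omits $t_i$ edges of~$C_i$.
It has $1+\sum_i\max\{t_i-1,0\}$ components. Thus it is connected if and only if all
$t_i\le1$, and then its excess is the number of $i$ with $t_i=0$. This gives~$b(z)$.

Now let $H$ be connected with $f\in H$. The subgraphs for which $H-f$ is connected
contribute $z\,b(z)$. Otherwise, $H-f$ has two components, which separate $v_0$
from~$v_n$. This happens if and only if one cycle $C_i$ omits exactly one edge from
each of its two paths, and every other cycle omits at most one edge. The excess of $H$
is again the number of intact cycles. This gives the remaining sum.
\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}
Let $G$ be the necklace with $n=5$ and
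\[
(d_i,d_i') \ = \ (2,2),\ (2,3),\ (2,3),\ (2,3),\ (3,3).
\]
It has $21$ vertices and $26$ edges. By Lemma~\ref{l:necklace},
\begin{align*}
b(z) \ &= \ (z+4)(z+5)^3(z+6),\\
a(z) \ &= \ z\,b(z)+(13z+60)(z+5)^3+18\,(z+4)(z+5)^2(z+6).
\end{align*}
Expanding, we get:
\[
\begin{array}{c|rrrrrrr}
j & 0&1&2&3&4&5&6\\ \hline
a_j & \mathbf{18300}&17945&7607&1850&280&25&1\\
b_j & 3000&\mathbf{3050}&1235&249&25&1&0\\ \hline
a_j+b_j & 21300&20995&8842&2099&305&26&1
\end{array}
\]
Thus the largest level has size $21300$. Now take all spanning trees which contain~$f$,
and all connected spanning subgraphs of excess one which avoid~$f$. A set of the first
kind is not contained in a set of the second kind because of the edge~$f$. The
opposite inclusion is ruled out by their sizes. We obtain an antichain of size
$18300+3050=21350$. \qed

\subsection{Products}
For a family $\cP$, let $\cP^m$ be the family of unions $S_1\sqcup\ldots\sqcup S_m$,
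where the sets $S_i$ are taken from $m$ copies of $\cP$ on disjoint ground sets.

We use Gnedenko's local limit theorem, see e.g.~\cite[Ch.~VII]{Pet}. Let
$Z_1,Z_2,\ldots$ be independent copies of a bounded integer random variable with mean
$\mu$ and variance~$\sigma^2$, whose support contains two consecutive integers. Then,
uniformly in $k\in\mathbb Z$,
\begin{equation}\label{eq:LLT}\tag{LLT}
\mathbf P(Z_1+\ldots+Z_m=k) \ = \ \frac{e^{-(k-m\mu)^2/(2m\sigma^2)}+o(1)}{\sigma\sqrt{2\pi m}}
\qquad\text{as } m\to\infty.
\end{equation}

\begin{lemma}\label{l:product}
Let $S$ be a uniform random member of $\cP$, and let $f$ be an element of the ground set.
Suppose that $\cP$ has two consecutive nonempty levels, that some level has both a set
containing $f$ and a set avoiding~$f$, and that
\begin{equation}\label{eq:neg}
\mathbf E\bigl[\,|S| \ \big| \ f\in S\,\bigr] \ < \ \mathbf E\bigl[\,|S| \ \big| \ f\notin S\,\bigr].
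\end{equation}
Then $\liminf_{m\to\infty}\rho(\cP^m)>1$.
\end{lemma}

\begin{proof}
Let $X:=|S|$, and let $Y$ be the indicator of $f\in S$. By~\eqref{eq:neg}, we have
$\Cov(X,Y)<0$. Thus we can fix an integer $N\ge1$ such that $\Var(X+Y/N)<\Var(X)$.
By the assumptions, \eqref{eq:LLT} applies both to $X$ and to $Z:=NX+Y$.

For $U\in\cP^m$, let $T(U)$ be $N|U|$ plus the number of copies of $f$ in~$U$.
If $U\subsetneq U'$, then $T(U')\ge T(U)+N$. Hence
\[
\mathcal A \ := \ \{U\in\cP^m \, : \, s\le T(U)<s+N\}, \qquad \text{where } \ s:=\lfloor m\,\mathbf E Z\rfloor,
\]
is an antichain. For uniform $U$, the variables $T(U)$ and $|U|$ are sums of $m$
independent copies of $Z$ and~$X$, respectively. By~\eqref{eq:LLT},
\[
\frac{|\mathcal A|}{|\cP|^m} \ = \ \frac{N+o(1)}{\sqrt{2\pi m\Var(Z)}}\,,
\qquad
\max_k\frac{|(\cP^m)_k|}{|\cP|^m} \ = \ \frac{1+o(1)}{\sqrt{2\pi m\Var(X)}}\,.
\]
The ratio of these two quantities tends to $\sqrt{\Var(X)/\Var(X+Y/N)}>1$.
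\end{proof}

\subsection{Proof of Theorem~\ref{t:asymp}}
Let $G$ be the necklace with $n=9$ and all $(d_i,d_i')=(1,2)$. It has $28$ edges, and
\[
b(z)=(3+z)^9, \qquad a(z)=z(3+z)^9+18(3+z)^8.
\]
The mean excess of the connected subgraphs which contain $f$ is $a'(1)/a(1)=49/22$.
For those which avoid $f$, it is $b'(1)/b(1)=9/4>49/22$. Thus $\cC(G)$
satisfies~\eqref{eq:neg}. The other assumptions of Lemma~\ref{l:product} hold since
$a_0,b_0,b_1>0$.

Let $G_m$ be obtained by gluing $m$ copies of $G$ at one vertex. This graph is simple
and planar, and $\cC(G_m)=\cC(G)^m$. The result follows from Lemma~\ref{l:product}. \qed

\subsection{Proof of the lower bound in Theorem~\ref{t:forests}}
Let $G$ consist of ten triangles with a common edge~$f$. A forest contains at most one
of the eleven paths between the ends of~$f$. Counted by size, the forests which contain
$f$ and avoid $f$ have generating polynomials
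\[
z(1+2z)^{10} \qquad\text{and}\qquad (1+2z)^{10}+10z^2(1+2z)^9,
\]
respectively. The corresponding mean sizes are $23/3<100/13$. Thus $\cF(G)$
satisfies~\eqref{eq:neg}, and the other assumptions of Lemma~\ref{l:product} are seen
from the forests with at most one edge. Now glue $m$ copies of $G$ at one vertex,
as above. \qed

\section{Historical remarks}\label{s:hist}

\subsection{}\label{ss:hist-ST}
The closest earlier work is the theorem of Smith and Tomon~\cite{ST} for complete
graphs. Their result is exact, so it is not implied by Theorem~\ref{t:main}.
We have quoted their problem for general graphs from memory and in our own notation;
none of the proofs depends on its wording. For the different poset of connected
\emph{induced} subgraphs, the Sperner property was disproved by Jacobson, K\'ezdy and
Seif~\cite{JKS}. See~\cite{Eng} for a general account of Sperner theory.

\subsection{}
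Rota asked whether lattices of flats of matroids are Sperner. Dilworth and
Greene~\cite{DG} found a graphic counterexample, and Canfield~\cite{Can} showed that
large partition lattices are counterexamples as well. In contrast with
Theorem~\ref{t:main}, the ratio of the width of the partition lattice to its largest
level is unbounded~\cite{CH}.

Graphs made of an edge in parallel with several paths are a familiar source of
counterexamples. They appear in~\cite{DG}, and in the recent disproof of Rota's
unimodality conjecture~\cite{DLLW}. Our example for forests is of this kind, and so are
the planar duals of necklaces, up to edge multiplicities.

\subsection{}\label{ss:hist-tools}
The strongest of Mason's conjectures on independent sets was proved in~\cite{ALOV}
and~\cite{BH}. That result suffices for Theorem~\ref{t:all}. The refinement in
Theorem~\ref{t:CP}, which Chan and Pak obtained from a local--global principle for
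hyperbolic matrices, is needed for our other upper bounds.

Lemma~\ref{l:intervals} goes back to Crapo~\cite{Cra}, see also~\cite{Bjo}.
Lemma~\ref{l:product} is a special case of the variance method of Alekseev and Engel
for the width of powers of a poset, see~\cite{Eng}.

\section{Final remarks and open problems}\label{s:final}

\subsection{}
Let $\rho^*$ be the supremum of $\rho\bigl(\cC(G)\bigr)$ over all connected graphs.
We have shown that
\[
\frac{427}{426} \ \le \ \rho^* \ < \ 4.87.
\]
We have not determined $\rho^*$, and neither bound has been optimized.

\subsection{}
Is $\rho\bigl(\cF(G)\bigr)$ bounded over all graphs? More generally, is $\rho(\cI)$
bounded over all matroids? Our argument does not decide this, since \eqref{eq:sparse}
with a fixed $\gamma$ fails for the graphic matroids of large complete graphs.
Theorem~\ref{t:all} is the best bound we can prove in this generality.

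\begin{thebibliography}{DLLW}

\bibitem[ALOV]{ALOV}
N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant,
Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent
sets of matroids, \emph{Proc. Amer. Math. Soc.} \textbf{152} (2024).

\bibitem[Bj\"o]{Bjo}
A.~Bj\"orner, The homology and shellability of matroids and geometric lattices,
in \emph{Matroid applications}, Cambridge Univ. Press, 1992.

\bibitem[BH]{BH}
P.~Br\"and\'en and J.~Huh, Lorentzian polynomials,
\emph{Ann. of Math.} \textbf{192} (2020).

\bibitem[BTK]{BTK}
N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk,
On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} \textbf{23} (1951).

\bibitem[Can]{Can}
E.~R.~Canfield, On a problem of Rota, \emph{Adv. Math.} \textbf{29} (1978).

\bibitem[CH]{CH}
E.~R.~Canfield and L.~H.~Harper, Large antichains in the partition lattice,
\emph{Random Structures Algorithms} \textbf{6} (1995).

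\bibitem[CP]{CP}
S.~H.~Chan and I.~Pak, Log-concave poset inequalities, arXiv:2110.10740.

\bibitem[Cra]{Cra}
H.~H.~Crapo, The Tutte polynomial, \emph{Aequationes Math.} \textbf{3} (1969).

\bibitem[DG]{DG}
R.~P.~Dilworth and C.~Greene, A counterexample to the generalization of Sperner's
theorem, \emph{J. Combin. Theory Ser.~A} \textbf{10} (1971).

\bibitem[DLLW]{DLLW}
A.~Divoux, M.~Larson, C.~Lowen and S.~Wang,
Matroid flat counts can have many peaks, arXiv:2608.07342.

\bibitem[Eng]{Eng}
K.~Engel, \emph{Sperner theory}, Cambridge Univ. Press, 1997.

\bibitem[JKS]{JKS}
M.~S.~Jacobson, A.~E.~K\'ezdy and S.~Seif, The poset on connected induced subgraphs of
a graph need not be Sperner, \emph{Order} \textbf{12} (1995).

\bibitem[Kos]{Kos}
A.~V.~Kostochka, Lower bound of the Hadwiger number of graphs by their average degree,
\emph{Combinatorica} \textbf{4} (1984).

\bibitem[Pet]{Pet}
V.~V.~Petrov, \emph{Sums of independent random variables}, Springer, 1975.

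\bibitem[ST]{ST}
S.~G.~Z.~Smith and I.~Tomon, The poset on connected graphs is Sperner,
\emph{J. Combin. Theory Ser.~A} \textbf{150} (2017).

\bibitem[Tho]{Tho}
A.~Thomason, An extremal function for contractions of graphs,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} (1984).

\end{thebibliography}

\end{document}
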